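\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Ws}{W^{\mathrm{s}}}
\newcommand{\We}{W_{\mathrm{ess}}}
\newcommand{\ocnr}{W_{\mathcal{O}(C)}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\inter}{int}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
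\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Star-shapedness of the $C$-numerical range\\ and unitary orbits in C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the image of a unitary orbit in any unital C*-algebra under any bounded linear functional is star-shaped and contains the interior of its closure.
In particular, the $C$-numerical range of a bounded operator is star-shaped for every trace-class $C$, with no closure taken.
This extends the theorem of Cheung and Tsing from matrices to all unital C*-algebras and answers both star-shapedness questions of Dirr and vom Ende.
\end{abstract}

\noindent\textbf{Keywords.} numerical range, $C$-numerical range, star-shaped, unitary orbit, trace-class, essential numerical range, C*-algebra, factor

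\smallskip
\noindent\textbf{AMS classification.} Primary 47A12, 46L05; Secondary 46L10, 52A30, 15A60.

\section{Introduction}

Let $\Hil$ be a separable complex Hilbert space.
Given a trace-class operator $C$ and a bounded operator $A \in B(\Hil)$, the \emph{$C$-numerical range} of $A$ is
\begin{equation}
  W_C(A) := \{ \Tr(CU^*AU) \mid U \text{ unitary} \}.
\end{equation}
A rank-one projection $C$ gives the classical numerical range.
When $\dim \Hil = n < \infty$, two theorems govern the shape of this set.
Westwick \cite{Wes} proved that it is convex when $C$ is selfadjoint, but not in general.
Cheung and Tsing \cite{CT} proved that it is always star-shaped, with star center $\frac1n \Tr(C)\Tr(A)$.

In infinite dimensions $W_C(A)$ need not be closed, and approximation by matrices only gives information about its closure.
Jones \cite{Jon} for $C$ of finite rank, and Dirr and vom Ende \cite{DvE} for trace-class $C$, showed that
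\begin{equation}
  \label{eq:dve}
  (1-t)\Tr(C)\We(A) + t\,\overline{W_C(A)} \subseteq \overline{W_C(A)}, \qquad 0 \le t \le 1,
\end{equation}
where $\We(A)$ is the essential numerical range.
The closures in \eqref{eq:dve} cannot be erased, because $\Tr(C)\We(A)$ may be disjoint from $W_C(A)$.
In \cite[Open Problems]{DvE}, Dirr and vom Ende left open whether $W_C(A)$ is star-shaped about some other point.
They also asked whether convexity or star-shapedness persists when $\Tr(C\,\cdot\,)$ is replaced by an arbitrary bounded functional on $B(\Hil)$.

Later progress has required one of the operators to be selfadjoint.
Loreaux and Patnaik introduced the \emph{orbit-closed $C$-numerical range} $\ocnr(A)$, in which $UCU^*$ is allowed to range over the trace-norm closure of the unitary orbit, so that
\begin{equation}
  \label{eq:sandwich}
  W_C(A) \subseteq \ocnr(A) \subseteq \overline{W_C(A)}.
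\end{equation}
They proved that $\ocnr(A)$ is convex for selfadjoint $C$ \cite{LP1}, and for positive $C$ they described its closure and decided when it is closed \cite{LP2}.
Zhao \cite{Zha} recently showed that $W_C(A)$ itself is convex if $C$ is selfadjoint or $A$ is compact and selfadjoint, and that it contains the relative interior of its closure, and so is star-shaped, if $A$ is selfadjoint and diagonalizable.
Dykema and Skoufranis \cite{DS} treated selfadjoint $C$ in II$_1$ factors.
In all of these cases the closure is convex.
To our knowledge, the general question has remained open even for $C$ of finite rank.

We show that star-shapedness needs no hypothesis on the operator, the functional, or the algebra.
For a unital C*-algebra $\A$, an element $A \in \A$ and a bounded linear functional $\ell$ on $\A$, put
\begin{equation}
  W_\ell(A) := \{ \ell(U^*AU) \mid U \in \A \text{ unitary} \}.
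\end{equation}
Our main result, Theorem~\ref{thm:main}, says that either $W_\ell(A)$ is an interval in a line, or there is a point $w$ for which
\begin{equation}
  \label{eq:main}
  (1-t)w + t\,\overline{W_\ell(A)} \subseteq \inter W_\ell(A), \qquad 0 \le t < 1.
\end{equation}
Thus $W_\ell(A)$ is star-shaped, and it can differ from its closure only along the boundary of that closure (Corollary~\ref{cor:shape}).
In particular, the three sets in \eqref{eq:sandwich} always have a common star center and the same interior.
If $\ell$ is hermitian or $A$ is selfadjoint, then $W_\ell(A)$ is convex apart from its boundary (Corollary~\ref{cor:convex}).

The proof has two difficulties to overcome.
The first is that a limit of attained values need not be attained.
We therefore keep track of values which are attained because of a winding number.
These survive approximation, which reduces the problem to von Neumann factors (Section~\ref{sec:stable}).
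We produce such values from nodal domains and free independence in finite factors (Section~\ref{sec:finite}), and from unitary dilations in infinite factors (Section~\ref{sec:infinite}).

The second difficulty already occurs in $B(\Hil)$: a nonconvex $W_C(A)$ may contain none of the centers in \eqref{eq:dve} (Example~\ref{ex:cusp}), so a new center has to be found.
In Section~\ref{sec:displaced} we prove a rigidity statement for boundary points whose tangent passes through the old center, and we use it to move the center into the interior.

\section{Notation and Background}

We write $\U(\A)$ for the unitary group of $\A$, $\A^{sa}$ for its selfadjoint part, and $\U(A)$ for the unitary orbit of $A$.
When the triple $(\A,\ell,A)$ is understood, we abbreviate
\[
  f(U) := \ell(U^*AU), \qquad W := W_\ell(A).
\]
Adding $\mu I$ to $A$ translates $f$ by $\mu\ell(I)$, and scaling $A$ or $\ell$ scales $f$.
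We use these normalizations freely.

For $w,z \in \C$ let $[w,z) := \{(1-t)w+tz \mid 0 \le t < 1\}$.
A set $K \subseteq \C$ is \emph{star-shaped} with \emph{star center} $w$ if $[w,z) \subseteq K$ for all $z \in K$, and it is \emph{flat} if it lies in a line.
Note that $W$ is flat when $\ell$ is a multiple of a hermitian functional and $A$ is a multiple of a selfadjoint element.
The closed unit disk is $\D$, the letter $\nu$ always denotes a number of modulus one, and $\omega$ is a free ultrafilter on $\mathbb{N}$.

The letter $\M$ denotes a von Neumann algebra, and weak and strong convergence refer to the operator topologies.
We use the basic theory in \cite{KR} without comment.
A semifinite factor has a faithful normal semifinite trace $\tau$, which we normalize if $\M$ is finite.
Its normal functionals are $\ell = \tau(C\,\cdot\,)$ with $C \in L^1 := L^1(\M,\tau)$, and $\|\ell\| = \|C\|_1$.

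Two classical averaging results will be needed.
\emph{Dixmier's theorem} says that in a finite factor, $\tau(X)I$ lies in the norm-closed convex hull of $\U(X)$.
\emph{Lyapunov's theorem} says that a nonatomic measure with values in a finite-dimensional space has convex range.
We also quote the following three theorems, the last of which is used only in Corollary~\ref{cor:convex}.

\begin{theorem}[{Courant; see \cite[Chapter~I]{Cha}}]
  \label{thm:courant}
  Let $g \ne 0$ be a real eigenfunction for the smallest positive eigenvalue of the Laplacian on a closed connected Riemannian manifold.
  Then $\{g>0\}$ and $\{g<0\}$ are nonempty and connected.
\end{theorem}

\begin{theorem}[{Popa \cite[Theorem~0.1]{Pop}}]
  \label{thm:popa}
  Let $\M$ be a \textup{II}$_1$ factor and let $\N$ be a von Neumann subalgebra, with separable predual, of the tracial ultrapower $\M^\omega$.
  Then some diffuse abelian von Neumann subalgebra of $\M^\omega$ is free from $\N$.
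  In particular, there is a selfadjoint unitary $S \in \M^\omega$ such that the trace-preserving conditional expectation $\E$ onto $\N$ satisfies
  \[
    \E(Z_0SZ_1S\cdots SZ_k) = 0
  \]
  whenever $k \ge 1$, $Z_0,\dots,Z_k \in \N$ and $\tau(Z_j) = 0$ for $0<j<k$.
\end{theorem}

\begin{theorem}[{\cite{Wes}, \cite[Theorem~2.14]{DS}}]
  \label{thm:westwick}
  If $\M$ is a finite factor, $C \in \M^{sa}$ and $A \in \M$, then $\{\tau(CU^*AU) \mid U \in \U(\M)\}$ has convex closure.
\end{theorem}

Finally, we need a test for star centers.
A \emph{normal pair} for a nonempty compact set $K \subseteq \C$ is a pair $(z,\nu)$ with $z \in K$ such that, for some $r>0$, the open disk with center $z+r\nu$ and radius $r$ misses $K$.
The initial velocity $v$ of a differentiable curve in $K$ starting at $z$ then satisfies $\Re(\bar\nu v) \le 0$.
The next lemma is a special case of the invariance theorem of Bony \cite{Bon} and Brezis \cite{Bre}.

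\begin{lemma}
  \label{lem:normal-pairs}
  If $\Re(\bar\nu(z-w)) \ge 0$ for every normal pair $(z,\nu)$ for $K$, then $w$ is a star center of $K$.
\end{lemma}

\begin{proof}
  Assume $w=0$, fix $z_0 \in K$, and let $\delta(t)$ be the distance from $e^{-t}z_0$ to $K$.
  If $\delta(t)>0$, write $e^{-t}z_0 = z+\delta(t)\nu$, where $z \in K$ is a nearest point.
  Then $(z,\nu)$ is a normal pair, and the upper right derivative of $\delta$ at $t$ is at most
  $-\Re(\bar\nu e^{-t}z_0) = -\Re(\bar\nu z)-\delta(t) < 0$.
  As $\delta$ is continuous and $\delta(0)=0$, it vanishes for all $t \ge 0$.
  Also $0 \in K$, since $K$ is closed.
\end{proof}

\section{Stable points and the reduction to factors}
\label{sec:stable}

Star-shapedness by itself does not pass from a von Neumann algebra to a weakly dense subalgebra.
This section introduces a stronger property which does, and shows that it is enough to verify that property in factors.

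\begin{definition}
  \label{def:stable}
  A function $g \colon \D \to \C$ is \emph{attainable} for $(\A,\ell,A)$ if it is a uniform limit of functions $f\circ\gamma$ with $\gamma \colon \D \to \U(\A)$ norm continuous.
  A point $z$ is \emph{stable} if, for some attainable $g$, the loop $g|_{\partial\D}$ avoids $z$ and has nonzero winding number about it.
  The set of stable points is denoted $\Ws$.
  We call $w$ a \emph{stable center} if $[w,z) \subseteq \Ws$ for every $z \in \Wb$.
\end{definition}

Attainable functions take their values in $\Wb$, and the attainable constants are exactly the points of $\Wb$.
Small uniform perturbations do not change a winding number, so in the definition of a stable point one may take $g = f\circ\gamma$.
Hence $\Ws$ is an open subset of $W$.
We may replace $\D$ by a square or a triangle when convenient.
Observe also that if an attainable $g$ has an invertible real derivative at an interior point $\zeta$, then $g(\zeta)$ is stable, as one sees by restricting $g$ to a small disk about $\zeta$.

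\begin{lemma}
  \label{lem:transfer}
  Let $\ell$ be a normal functional on $\M$.
  In each of the following cases the two triples have the same attainable functions, and hence the same $\Wb$, $\Ws$ and stable centers.
  \begin{enumerate}
  \item $(\A,\ell\circ\pi,A)$ and $(\M,\ell,\pi(A))$, where $\pi \colon \A \to \M$ is a unital $*$-homomorphism with weakly dense range.
  \item $(\M,\ell,A)$ and $(\M^\omega,\ell^\omega,A)$, where $\M$ is a \textup{II}$_1$ factor and $\ell^\omega((X_n)) := \lim_\omega \ell(X_n)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A function attainable for the first triple is clearly attainable for the second.
  Conversely, let $\gamma$ be a continuous map from $\D$ to the unitary group of the second algebra.
  For large $m$, the factors $\gamma(\frac{j-1}{m}\zeta)^*\gamma(\frac{j}{m}\zeta)$, $1 \le j \le m$, are uniformly close to $I$ and so have continuous logarithms.
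  Their product is $\gamma(0)^*\gamma(\zeta)$, and $\gamma(0)$ is an exponential.
  Applying a partition of unity to the logarithms, we see that $\gamma$ is a uniform limit of maps
  \begin{equation}
    \label{eq:exponentials}
    \zeta \mapsto \prod_j \exp\Big(i\sum_k \varphi_{jk}(\zeta)H_{jk}\Big),
  \end{equation}
  with finitely many continuous real functions $\varphi_{jk}$ and selfadjoint elements $H_{jk}$.
  So we may assume $\gamma$ has this form.

  In (i), Kaplansky's density theorem approximates each $H_{jk}$ strongly by a bounded net in $\pi(\A^{sa})$.
  In (ii), each $H_{jk}$ is represented by a bounded sequence in $\M^{sa}$.
  Substituting into \eqref{eq:exponentials} gives continuous maps $\gamma_\alpha$ into the unitary group of the first algebra.
  The functions $f\circ\gamma_\alpha$ are equicontinuous and converge pointwise to $f\circ\gamma$ (along $\omega$ in (ii)), so they converge uniformly.
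\end{proof}

\begin{lemma}
  \label{lem:diffuse}
  If $\ell$ is normal and the center of $\M$ has no minimal projections, then $\Wb$ is convex and $\Ws = \inter\Wb$.
  Consequently, $W$ is flat or has a stable center.
\end{lemma}

\begin{proof}
  Take unitaries $U_0$, $U_1 = U_0e^{iH_1}$ and $U_2 = U_1e^{iH_2}$, with $H_1,H_2$ selfadjoint, and put $z_j := f(U_j)$.
  Since $\ell$ is a combination of four positive normal functionals, there is a positive normal $\rho$ with $|\ell(EX)| \le \rho(E)\|X\|$ for all central projections $E$ and all $X$.
  By Lyapunov's theorem, for each $N$ there are central projections $E_1,\dots,E_N$ with sum $I$ such that
  \[
    \rho(E_k) = \rho(I)/N, \qquad \ell(E_kU_j^*AU_j) = z_j/N.
  \]
  For $0 \le t \le s \le 1$ define
  \[
    X_s := \sum_{k=1}^N \max\{0,\min\{1,Ns-k+1\}\}E_k, \qquad
    \gamma(s,t) := U_0e^{iX_sH_1}e^{iX_tH_2}.
  \]
  For all but at most two values of $k$, $E_k\gamma(s,t)$ is $E_kU_0$, $E_kU_1$ or $E_kU_2$.
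  The three alternatives occur $N(1-s)$, $N(s-t)$ and $Nt$ times, each up to an error of at most two.
  Hence, uniformly in $(s,t)$,
  \[
    f(\gamma(s,t)) = (1-s)z_0+(s-t)z_1+tz_2+O(1/N).
  \]
  So the affine parametrization of any triangle with vertices in $W$ is attainable.
  Therefore $\Wb$ is convex.
  Each of its interior points is interior to such a triangle, and is thus stable.
\end{proof}

\begin{lemma}
  \label{lem:sums}
  Let $\ell$ be a normal functional on a countable direct sum $\M = \bigoplus_j \M_j$, and let $W_j$ be the range associated with the $j$th components of $\ell$ and $A$.
  Then $\Wb = \sum_j \overline{W_j}$.
  If each $W_j$ is flat or has a stable center, then the same is true of $W$.
\end{lemma}

\begin{proof}
  The components of $\ell$ have summable norms, so $W = \sum_j W_j$, and the first claim follows by compactness.
  Suppose $W$ is not flat.
  A flat $W_j$ is an interval because $\U(\M_j)$ is connected, and in that case let $w_j$ be its midpoint.
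  Otherwise let $w_j$ be a stable center.
  Put $w := \sum_j w_j$.
  If $z \in \Wb$ and $p \in [w,z)$, then $p = \sum_j p_j$ with $p_j \in [w_j,z_j) \subseteq W_j$ for some $z_j \in \overline{W_j}$.

  If some $W_j$ is not flat, then $p_j$ is stable for that summand.
  Holding the other coordinates constant shows that $p$ is stable.
  Otherwise two of the intervals, say $W_1$ and $W_2$, are nondegenerate and not parallel.
  For $j=1,2$ choose a path $\gamma_j$ in $\U(\M_j)$ whose endpoints give values on opposite sides of $p_j$.
  Use $\gamma_1(s)\oplus\gamma_2(t)$ in these two coordinates and hold the others constant.
  In affine coordinates centered at $p$ and parallel to the two intervals, each coordinate of the resulting function has opposite signs on a pair of opposite sides of the square.
  Its winding number about $p$ is therefore $\pm1$.
\end{proof}

\section{Finite factors}
\label{sec:finite}

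In a finite factor the center of Cheung and Tsing turns out to be stable.
Even for matrices this says more than their theorem, so we give a separate proof.
It treats $f$ as an eigenfunction of the Laplacian, a point of view which Luan and Tam \cite{LT} recently used to extend the Cheung--Tsing theorem to all complex semisimple Lie algebras.

\begin{proposition}
  \label{prop:matrices}
  If $\M = M_n(\C)$ and $W$ is not flat, then $\ell(I)\tau(A)$ is a stable center.
\end{proposition}

\begin{proof}
  Assume $\tau(A)=0$, and regard $f$ as a function on $G := PU(n)$ with a bi-invariant metric.
  The irreducible representations of $G$ are indexed by integers $\lambda_1 \ge \dots \ge \lambda_n$ with sum zero.
  Up to normalization, the Laplacian acts on their matrix coefficients by the Casimir eigenvalue
  \[
    \sum_j \lambda_j^2+\sum_{j<k}(\lambda_j-\lambda_k) \ \ge\ \lambda_1^2+\lambda_n^2+(n-1)(\lambda_1-\lambda_n).
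  \]
  For $\lambda \ne 0$ this is at least $2n$, with equality for the adjoint representation $(1,0,\dots,0,-1)$.
  Each function $g_\nu := \Re(\bar\nu f)$ is a matrix coefficient of the adjoint representation, and is nonzero because $W$ is not flat.
  By Theorem~\ref{thm:courant}, the open sets $\{g_\nu>0\}$ and $\{g_\nu<0\}$ are nonempty and path connected.
  Each zero of $g_\nu$ lies in the closure of both.
  Otherwise $g_\nu$ would vanish near that zero by the strong maximum principle, and then everywhere by analyticity.

  We claim that $W$ meets every open ray from $0$.
  Since each $g_\nu$ takes both signs, the convex cone generated by $W$ is $\C$.
  So a ray which misses $W$ lies between two points of $W$ in a common open half-plane $\{\Re(\bar\nu z)>0\}$.
  This is impossible, because the part of $W$ in that half-plane is the connected set $f(\{g_\nu>0\})$.

  Now take $0 \ne z \in W = \Wb$ and rotate so that $z>0$.
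  By the claim, $W$ contains some $z'<0$.
  Given $p \in [0,z)$, choose connected open neighborhoods $O,O' \subseteq G$ of preimages of $z,z'$ on which $\Re f>p$ and $\Re f<p$, respectively.
  Both meet $\{\Im f>0\}$ and $\{\Im f<0\}$.
  Hence there is a loop which runs successively through $O$, $\{\Im f>0\}$, $O'$ and $\{\Im f<0\}$, and its image winds once about $p$.
  As $\pi_1(G) = \mathbb{Z}/n\mathbb{Z}$, the $n$-fold iterate of this loop extends to a map $\D \to G$, which lifts to $SU(n)$.
  Thus $p$ is stable.
\end{proof}

\begin{proposition}
  \label{prop:II1}
  If $\M$ is a \textup{II}$_1$ factor with separable predual, $\ell$ is normal and $W$ is not flat, then $\ell(I)\tau(A)$ is a stable center.
\end{proposition}

\begin{proof}
  Assume $\tau(A)=0$.
  Subtracting $\ell(I)\tau$ from $\ell$ then leaves $f$ unchanged, so assume also $\ell(I)=0$.
  The products
  \begin{equation}
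    \label{eq:products}
    \tau(AX_0)\ell(Y), \qquad X_0,Y \in \M^{sa},\quad \tau(X_0)=\tau(Y)=0,
  \end{equation}
  span $\C$ over the reals.
  Indeed, otherwise one of the real subspaces $\tau(A\M^{sa})$ and $\ell(\M^{sa})$ is zero, or both are lines, and in either case $W$ is flat.

  By Lemma~\ref{lem:transfer} we may work in $\M^\omega$, and we write $\ell$ for $\ell^\omega$.
  Any $z \in \Wb$ equals $\ell(B)$, where $B = U^*AU$ for a unitary $U \in \M^\omega$.
  Let $\N$ be generated by $\M$ and $U$, and take $S$ and $\E$ from Theorem~\ref{thm:popa}.
  Since $\ell = \tau(C\,\cdot\,)$ with $C \in L^1(\M)$, we have $\ell = \ell\circ\E$.
  Splitting elements of $\N$ into scalar and trace-zero parts and using $S^2=I$ shows that $\E(SZS) = \tau(Z)I$ for $Z \in \N$, and that $\E$ annihilates every word containing $S$ an odd number of times.

  Fix $0 \le t<1$ and consider the unitary $V := \sqrt{t}\,I+i\sqrt{1-t}\,S$.
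  Then
  \[
    B' := V^*BV = tB+i\sqrt{t(1-t)}\,(BS-SB)+(1-t)SBS,
  \]
  so $f(UV) = \ell(\E(B')) = tz$.
  For $X_0,Y$ as in \eqref{eq:products}, put $X := U^*X_0U$ and let $H$ be the selfadjoint operator $i(YSXS-SXSY)$.
  Since $B,X,Y$ have trace zero, the only word in $B'H$ which contributes to the expectation is $SBS\cdot SXSY$, and the only one in $HB'$ is $YSXS\cdot SBS$.
  Thus
  \[
    \E(B'H) = -i(1-t)\tau(BX)Y = -\E(HB'),
  \]
  and consequently
  \[
    \frac{d}{ds}\Big|_{s=0} f(UVe^{isH}) = \ell\big(i(B'H-HB')\big) = 2(1-t)\tau(AX_0)\ell(Y).
  \]
  For two suitable choices $H_1,H_2$, the function $(s_1,s_2) \mapsto f(UVe^{i(s_1H_1+s_2H_2)})$ therefore has an invertible derivative at the origin.
  Hence $tz$ is stable.
\end{proof}

\section{Contractions and the interior}
\label{sec:infinite}

Throughout this section $\M$ is an infinite factor on a separable Hilbert space and $\ell$ is normal.
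Every infinite projection in $\M$ is then the range projection of an isometry in $\M$.
We will replace the unitary group by the unit ball, on which $f$ is a quadratic form, and deduce that all interior points of $\Wb$ are stable.

Let $\We(A)$ be the set of $\mu \in \C$ such that $V_n^*AV_n \to \mu I$ weakly for some isometries $V_n \in \M$.
This set is closed, since the weak topology is metrizable on bounded sets.
For $B(\Hil)$ it is the usual essential numerical range \cite{FSW}.\footnote{%
  If $(x_k)$ is orthonormal and $\langle Ax_k,x_k\rangle \to \mu$, pass to a subsequence along which the off-diagonal entries tend to zero, and let $V_n$ send the $k$th vector of a fixed basis to $x_{n+k}$.
  Conversely, the proof of Lemma~\ref{lem:dilation} shows that one can arrange $V_n \to 0$ weakly.
  For a unit vector $x$, the unit vectors $V_nx$ are then weakly null and $\langle AV_nx,V_nx\rangle \to \mu$.}

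It is also nonempty.
Given $\epsilon>0$, the spectral projection of $\Re A$ for some interval of length $\epsilon$ is infinite, hence is the range projection of an isometry $V'$.
The same reasoning applied to $V'^*(\Im A)V'$ gives an isometry $V''$, and for $V := V'V''$ the operator $V^*AV$ is within $2\epsilon$ of a scalar.
Any limit point of these scalars as $\epsilon \to 0$ lies in $\We(A)$.
In type III every nonzero projection is infinite, so the first interval may be centered at any point of the spectrum $\sigma$.
After a rotation this gives
\begin{equation}
  \label{eq:III}
  \sigma(\Re(\bar\nu A)) \subseteq \Re(\bar\nu\,\We(A)) \qquad \text{if $\M$ is of type III.}
\end{equation}

\begin{lemma}
  \label{lem:dilation}
  Suppose $0 \in \We(A)$.
  For each contraction $Y \in \M$, the operator $Y^*AY$ is in the weak closure of $\U(A)$.
  If $Y$ depends norm continuously on $\zeta \in \D$, then $\zeta \mapsto \ell(Y(\zeta)^*AY(\zeta))$ is attainable.
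\end{lemma}

\begin{proof}
  Take isometries $V_n$ with $V_n^*AV_n \to 0$ weakly.
  We first arrange that $P_n := V_nV_n^* \to 0$ strongly, so that $V_n \to 0$ weakly.
  Fix a faithful normal state $\rho$, isometries $S_1,S_2,\dots \in \M$ with orthogonal ranges, and a metric for the weak topology on the ball of radius $\|A\|$.
  Given $k$, choose $n$ so large that $S_j^*V_n^*AV_nS_j$ is within $1/k$ of $0$ for all $j \le k$.
  For some such $j$, the value of $\rho$ on the range projection of $V_nS_j$ is at most $1/k$.
  Use this $V_nS_j$ as the $k$th term of a new sequence.

  Now put $Q_n := I-P_n$, $R_n := V_nQ_n$, $Y_n := Q_nYQ_n$ and $D_n := (Q_n-Y_n^*Y_n)^{1/2}$.
  Then $R_n^*R_n = Q_n$ and $R_nR_n^* \le P_n$, and
  \[
    U_n := Y_n+R_nD_n+(Q_n-Y_nY_n^*)^{1/2}R_n^*-R_nY_n^*R_n^*+(P_n-R_nR_n^*)
  \]
  is unitary, being the direct sum of Halmos's dilation \cite{Hal} of $Y_n$ and an identity operator.
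  We have $U_nQ_n = Y_n+V_nD_n$, where $Y_n \to Y$ and $D_n \to (I-Y^*Y)^{1/2}$ strongly.
  As $V_n$ and $V_n^*AV_n$ tend weakly to zero, $Q_nU_n^*AU_nQ_n \to Y^*AY$ weakly.
  Since $Q_n \to I$ strongly, also $U_n^*AU_n \to Y^*AY$ weakly.

  The maps $Y \mapsto U_n$ are equicontinuous in norm, because the square root is uniformly continuous on positive contractions.
  So if $Y$ depends continuously on $\zeta$, then $f(U_n) \to \ell(Y^*AY)$ uniformly on $\D$.
\end{proof}

If $0,\mu \in \We(A)$ and $V_n^*AV_n \to \mu I$, then applying the lemma to the contractions $V_nX^{1/2}$ shows that
\begin{equation}
  \label{eq:muX}
  \mu X \text{ is in the weak closure of } \U(A) \text{ whenever } 0 \le X \le I.
\end{equation}
Taking $X = tI$ and translating, we find that $\We(A)$ is always convex.

\begin{proposition}
  \label{prop:interior}
  Suppose $0 \in \We(A)$, and let $\Sigma := \bigcup_{r>0} r\Wb$.
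  Then $0$ is a star center of $\Wb$, the cone $\Sigma$ is convex, and
  \begin{equation}
    \label{eq:radial}
    tz \in \Ws \qquad \text{for all } z \in \Wb\cap\inter\Sigma \text{ and } 0<t<1.
  \end{equation}
  Consequently $\Ws = \inter\Wb$, and if $\Sigma = \C$, then $0$ is a stable center.
\end{proposition}

\begin{proof}
  Let $\X$ be the Banach space of bounded sequences in $\M$, with closed unit ball $\X_1$, and define
  \[
    F(Y) := \lim\nolimits_\omega \ell(Y_n^*AY_n), \qquad Y = (Y_n) \in \X.
  \]
  By Lemma~\ref{lem:dilation} and equicontinuity, $F\circ Y$ is attainable for every continuous $Y \colon \D \to \X_1$.
  Thus $F(\X_1) \subseteq \Wb$, and sequences of unitaries give equality.
  It follows that $0$ is a star center of $\Wb$ and that $F(\X) = \Sigma$.
  Since $F$ is the quadratic form of a sesquilinear form, the Toeplitz--Hausdorff theorem, applied on two-dimensional subspaces, shows that $\Sigma$ is convex.

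  We prove \eqref{eq:radial} first for $z \ne 0$.
  Rotate so that $z>0$, and write $tz = F(Y)$ with $\|Y\|<1$.
  Let $h$ be the hermitian form with $h(Z,Z) = \Im F(Z)$.
  We may arrange that $h(Y,\cdot) \ne 0$.
  Indeed, $h$ takes both signs because $z \in \inter\Sigma$, so it has signature $(1,1)$ on some two-dimensional subspace.
  That subspace contains a $Z$ with $h(Z,Z)=0$ and $h(Z,\cdot) \ne 0$.
  If $h(Y,\cdot)=0$, then $F(Y+\epsilon Z)$ is real and tends to $tz$ as $\epsilon \to 0$, and we replace $Y$ by the appropriate multiple of $Y+\epsilon Z$ for a small $\epsilon>0$.
  Now the derivative of $F$ at $Y$ is $2tz>0$ in the direction $Y$, and is nonreal in some other direction.
  Restricting $F$ to a small real two-dimensional disk about $Y$ shows that $tz$ is stable.

  If $z=0$, then $\Sigma = \C$, so there are $Y^{(j)} \in \X$, $j \in \mathbb{Z}/3\mathbb{Z}$, with $F(Y^{(j)}) = e^{2\pi ij/3}$.
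  Two consecutive values lie in an open half-plane bounded by a line through $0$.
  The preimage of this half-plane is the positivity set of a hermitian form, and such a set is path connected: rotate the phase of one vector until the cross term vanishes, and then follow a segment.
  We obtain a loop in $\X$ whose image under $F$ winds once about $0$.
  A small multiple of this loop lies in $\X_1$ and bounds a disk there, so $0$ is stable.

  Finally, if $p \in \inter\Wb$, then $p/t \in \inter\Wb \subseteq \inter\Sigma$ for $t<1$ near $1$, and hence $p \in \Ws$.
\end{proof}

\begin{corollary}
  \label{cor:III}
  If $\M$ is of type \textup{III} and $W$ is not flat, then $\ell(I)\mu$ is a stable center for every $\mu$ in the relative interior of $\We(A)$.
\end{corollary}

\begin{proof}
  Assume $\mu=0$, and let $L$ be the real span of $\We(A)$.
  If $\Sigma \ne \C$, then after rotating $\ell$ we have $\Re z \le 0$ on $\Sigma$.
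  By \eqref{eq:muX}, $\Re(\lambda\ell(X)) \le 0$ for $\lambda \in \We(A)$ and $X \ge 0$.
  As $0$ is relatively interior, $\Re(\lambda\ell(X)) = 0$ for all $\lambda \in L$ and $X \in \M^{sa}$.
  Here $\ell \ne 0$ and $A \ne 0$, and so $L \ne \{0\}$ by \eqref{eq:III}.
  Therefore $L$ and $\ell(\M^{sa})$ are both lines.
  Then $\ell$ is a multiple of a hermitian functional and, by \eqref{eq:III}, $A$ is a multiple of a selfadjoint operator.
  This makes $W$ flat, a contradiction.
  So $\Sigma = \C$ and Proposition~\ref{prop:interior} applies.
\end{proof}

\section{Displacing the star center}
\label{sec:displaced}

We come to the factors of types I$_\infty$ and II$_\infty$, where the cone $\Sigma$ may lie in a half-plane.
The standing assumptions in this section are that $\M$ is such a factor on a separable Hilbert space, $\ell = \tau(C\,\cdot\,)$ with $C \in L^1$, $0 \in \We(A)$, and $W$ is not flat.

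Since $\Ws = \inter\Wb$, the remaining problem concerns only the compact set $\Wb$.
For a normal pair $(z,\nu)$ for $\Wb$, put $\kappa := \Re(\bar\nu z)$.
Then $\kappa \ge 0$, because $0$ is a star center.
By Lemma~\ref{lem:normal-pairs}, only the pairs with small $\kappa$ can prevent us from moving this center slightly.
We will show that, apart from one exceptional configuration, all of them allow it to move in one and the same direction.

The first step converts the local condition defining a normal pair into global inequalities.
Filling in ellipses, as we do here, is the device underlying \cite{CT}.

\begin{lemma}
  \label{lem:inequalities}
  Let $(z,\nu)$ be a normal pair for $\Wb$ and let $\epsilon>0$.
  There is some $B \in \U(A)$ such that
  \begin{enumerate}
  \item $\Re(\bar\nu\ell(HBH)) \le \kappa+\epsilon$ for every selfadjoint contraction $H \in \M$;
  \item $\Re(\bar\nu\ell(X^*B+BX)) \le 2\kappa+\epsilon$ for every contraction $X \in \M$.
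  \end{enumerate}
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:dilation}, $\ell(Y^*BY) \in \Wb$ for all $B \in \U(A)$ and all contractions $Y$.
  For a selfadjoint contraction $H$, put $p := \ell(B)$, $q := \ell(HBH)$ and $Y_\theta := (\cos\theta)I+i(\sin\theta)H$.
  Each $Y_\theta$ is a contraction, and
  \[
    \ell(Y_\theta^*BY_\theta) = \tfrac12(p+q)+\tfrac12(p-q)\cos2\theta+\tfrac12\ell\big(i(BH-HB)\big)\sin2\theta.
  \]
  If this ellipse is degenerate, it covers the segment $[p,q]$.
  Otherwise it winds about every point strictly between $p$ and $q$, while the loop $Y_\theta$ is contractible in the unit ball.
  In both cases $[p,q] \subseteq \Wb$.

  Choose $B_n \in \U(A)$ with $\ell(B_n) \to z$.
  We claim that $B_n$ works for all large $n$.
  If (i) fails infinitely often, with witnesses $H_n$, then along a subsequence $\ell(H_nB_nH_n) \to q$ with $\Re(\bar\nu(q-z)) \ge \epsilon$.
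  But $[z,q] \subseteq \Wb$, which is impossible for a normal pair.
  If (ii) fails infinitely often, with witnesses $X_n$, then the contractions $(1-t)I+tX_n$ give curves
  \[
    t \mapsto (1-t)^2\ell(B_n)+t(1-t)\ell(X_n^*B_n+B_nX_n)+t^2\ell(X_n^*B_nX_n), \qquad 0 \le t \le 1,
  \]
  in $\Wb$.
  Along a subsequence the coefficients converge.
  The limit curve starts at $z$ with a velocity $v$ satisfying $\Re(\bar\nu v) \ge \epsilon$, which is again impossible.
\end{proof}

\begin{lemma}
  \label{lem:averaging}
  Let $B \in \M$ and $\delta \ge 0$ satisfy $\Re\ell(HBH) \le \delta$ for all selfadjoint contractions $H$.
  Then for all finite projections $P,Q \in \M$,
  \[
    \Re\big(\tau(PB)\ell(Q)+\tau(QB)\ell(P)\big) \le 4\delta\max\{\tau(P),\tau(Q)\}.
  \]
\end{lemma}

\begin{proof}
  If $Y$ is a contraction with real and imaginary parts $H_1,H_2$, then
  \begin{equation}
    \label{eq:symmetrized}
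    \Re\ell(Y^*BY+YBY^*) = 2\Re\ell(H_1BH_1+H_2BH_2) \le 4\delta.
  \end{equation}
  Suppose first that $\tau(P) = \tau(Q) = r>0$, and take $V$ with $V^*V=P$ and $VV^*=Q$.
  By Dixmier's theorem there are finitely valued random unitaries $U_1 \in Q\M Q$ and $U_2 \in P\M P$ such that the means of $U_1^*BU_1$ and $U_2BU_2^*$ are arbitrarily close to $\tau(QB)Q/r$ and $\tau(PB)P/r$.
  Take them independent and put $Y := U_1VU_2$.
  The means of $Y^*BY$ and $YBY^*$ are then arbitrarily close to $\tau(QB)P/r$ and $\tau(PB)Q/r$, so averaging \eqref{eq:symmetrized} gives the result.

  If $0<\tau(P)<\tau(Q)$, apply this case to $P$ and the projections $Q' \le Q$ equivalent to $P$.
  By Dixmier's theorem in $Q\M Q$, their closed convex hull contains $\frac{\tau(P)}{\tau(Q)}Q$, and the inequality follows by linearity.
\end{proof}

\begin{definition}
  A sequence $(B_n)$ in $\U(A)$ is \emph{critical with direction $\nu$} if
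  \begin{equation}
    \label{eq:critical}
    \sup_{H=H^*,\ \|H\|\le1} \Re(\bar\nu\ell(HB_nH)) \to 0
    \quad\text{and}\quad
    \Re(\bar\nu\ell(X^*B_n+B_nX)) \to 0 \ \text{ for all } X \in \M.
  \end{equation}
\end{definition}

If $(z_n,\nu_n)$ are normal pairs with $\kappa_n \to 0$ and $\nu_n \to \nu$, then the operators provided by Lemma~\ref{lem:inequalities}, for any choice of $\epsilon_n \to 0$, form a critical sequence with direction $\nu$.

We now specify the direction $d$ in which the center will move.
\begin{description}
\item[Case 1.] $C$ is a multiple of a selfadjoint operator.
  Let $d$ be any interior point of $\Sigma$.
  One exists because $\Sigma$ is convex and not flat.
\item[Case 2.] $C$ is not such a multiple, and $A \notin L^1$.
  Then one of $(\Re A)_\pm$, $(\Im A)_\pm$ has infinite trace, so there are finite projections $Q_k$ with $|\tau(Q_kA)| \to \infty$.
  Pass to a subsequence so that $\tau(Q_kA)/|\tau(Q_kA)| \to \xi$, and let $d := \xi\tau(C)$.
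\item[Case 3.] $C$ is not such a multiple, and $A \in L^1$.
  Let $d := \tau(A)\tau(C)$.
\end{description}
The following dichotomy is the heart of the section.

\begin{proposition}
  \label{prop:rigidity}
  If $(B_n)$ is critical with direction $\nu$, then either
  \begin{enumerate}
  \item $\Re(\bar\nu d)<0$; or
  \item Case~3 holds, $C$ is bounded and normal, and a subsequence of $(B_n)$ converges in $\|\cdot\|_1$ to $\lambda C^*$ for some $\lambda \ne 0$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Write $B_n = U_n^*AU_n$, and for selfadjoint $X,Y$ put
  \[
    \beta_n(X,Y) := \Re\big(\bar\nu\tau(XB_n)\ell(Y)+\bar\nu\tau(YB_n)\ell(X)\big)
  \]
  whenever the traces are defined.
  Lemma~\ref{lem:averaging}, applied to $\bar\nu B_n$, gives
  \begin{equation}
    \label{eq:beta}
    \limsup_n \beta_n(P_n,P_n') \le 0 \quad \text{for all sequences of projections $P_n,P_n'$ of bounded trace.}
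  \end{equation}

  \emph{Case 1.}
  Moving a scalar from $C$ to $A$, assume $C=C^*$.
  Put $T := \Re(\bar\nu A)$, so that $\Re(\bar\nu f(U)) = \tau(CU^*TU)$.
  Since $W$ is not flat, $C$ and $T$ are nonzero.
  Suppose that $C_+$ and $T_+$ are both nonzero.
  Choose finite projections $P,Q$ with $a := \ell(P)>0$ and $b := \tau(QT)>0$, and put $P_n' := U_n^*QU_n$.
  Along a subsequence, $\ell(P_n') \to a'$ and $\tau(PU_n^*TU_n) \to b'$.
  Applying \eqref{eq:beta} to $(P,P)$, $(P_n',P_n')$ and $(P,P_n')$ yields
  \[
    ab' \le 0, \qquad a'b \le 0, \qquad a'b'+ab \le 0.
  \]
  The first two inequalities give $a'b' \ge 0$, contradicting the third.
  Likewise $C_-$ and $T_-$ are not both nonzero.
  Hence $C \ge 0 \ge T$ or $T \ge 0 \ge C$.
  In either event $\Re(\bar\nu z) \le 0$ on $\Sigma$, and the inequality is strict at the interior point $d$.

  \emph{Case 2.}
  For a finite projection $P$ and a fixed $k$, \eqref{eq:beta} applied to $(P,U_n^*Q_kU_n)$ gives
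  \[
    \Re\big(\bar\nu\tau(Q_kA)\ell(P)\big) \le \tau(P)\|A\|\|C\|_1.
  \]
  Dividing by $|\tau(Q_kA)|$ and letting $k \to \infty$, we get $\Re(\bar\nu\xi\ell(P)) \le 0$.
  Thus $\Re(\bar\nu\xi C) \le 0$.
  This operator is nonzero, as $C$ is not a multiple of a selfadjoint operator.
  So its trace $\Re(\bar\nu d)$ is negative.

  \emph{Case 3.}
  Now $\beta_n$ is defined on all of $\M^{sa}\times\M^{sa}$, and we claim that
  \begin{equation}
    \label{eq:beta-uniform}
    \limsup_n \sup_{0 \le X,Y \le I} \beta_n(X,Y) \le 0.
  \end{equation}
  Given $\epsilon>0$, choose a finite projection $E$ with $\|C-ECE\|_1<\epsilon$ and $\|A-EAE\|_1<\epsilon$.
  Then $E_n := E\vee U_n^*EU_n$ has trace at most $2\tau(E)$, and compressing by $E_n$ moves each of $C$ and $B_n$ by less than $2\epsilon$ in $\|\cdot\|_1$.
  Hence replacing $X,Y$ by $E_nXE_n,E_nYE_n$ changes $\beta_n(X,Y)$ by at most $4\epsilon(\|A\|_1+\|C\|_1)$.
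  These compressions lie in the norm-closed convex hull of the subprojections of $E_n$, so \eqref{eq:beta-uniform} follows from \eqref{eq:beta}.

  Suppose (i) fails.
  For $0 \le X,Y \le I$ we then have
  \[
    0 \le 2\Re(\bar\nu d) = \beta_n(I,I) = \beta_n(X,Y)+\beta_n(I-X,Y)+\beta_n(I,I-Y).
  \]
  Together with \eqref{eq:beta-uniform}, this shows that $\beta_n \to 0$ uniformly on pairs of positive contractions, and hence on pairs of selfadjoint contractions.

  Since $\ell(\M^{sa}) = \C$, there are selfadjoint $Y_1,Y_2$ with $\ell(Y_1)=1$ and $\ell(Y_2)=i$.
  Pass to a subsequence along which $\tau(Y_1B_n)$ and $\tau(Y_2B_n)$ converge.
  The relations $\beta_n(X,Y_1) \to 0$ and $\beta_n(X,Y_2) \to 0$ express the real and imaginary parts of $\bar\nu\tau(XB_n)$, in the limit, in terms of $\ell(X)$.
  That is, there are $a,b \in \C$ with
  \[
    \bar\nu\tau(XB_n) \to a\,\ell(X)+b\,\overline{\ell(X)}
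  \]
  uniformly over selfadjoint contractions $X$.
  From $\beta_n(X,X) \to 0$ we obtain $\Re(a\zeta^2+b|\zeta|^2) = 0$ for all $\zeta \in \C$.
  So $a=0$ and $b=ir$ with $r$ real.
  As $\overline{\ell(X)} = \tau(C^*X)$, we conclude that
  \[
    \|\bar\nu B_n-irC^*\|_1 \to 0.
  \]
  Here $r \ne 0$ because $\|B_n\|_1 = \|A\|_1>0$, and $C$ is bounded because $\|B_n\| = \|A\|$.
  Finally, the second condition in \eqref{eq:critical} with $X=iH$ gives $r\,\tau((CC^*-C^*C)H) = 0$ for every $H \in \M^{sa}$.
  So $C$ is normal, and (ii) holds.
\end{proof}

The second alternative does occur: it is responsible for the cusp in Example~\ref{ex:cusp}.
We treat it directly.

\begin{lemma}
  \label{lem:exceptional}
  Suppose that $C$ is bounded, normal and not a multiple of a selfadjoint operator, and that $A = C^*$.
  Then there is a stable center.
\end{lemma}

\begin{proof}
  Suppose first that $\M$ is of type II$_\infty$.
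  By Proposition~\ref{prop:interior} it suffices to show that $\Wb$ is convex.
  Approximating $C$ in both $\|\cdot\|$ and $\|\cdot\|_1$, we may assume for this purpose that $C = \sum_{j=1}^m c_jP_j$, with mutually orthogonal finite projections $P_j$.
  Then $f(U) = \sum_{j,k} c_j\bar c_kt_{jk}$, where $t_{jk} = \tau(P_jU^*P_kU)$.
  The matrix $(t_{jk})$ is nonnegative, and its $j$th row and column sums are at most $\tau(P_j)$.
  Every such matrix occurs.
  To realize it, let $U$ carry mutually orthogonal pieces of the $P_j$, of traces $t_{jk}$, onto mutually orthogonal pieces of the $P_k$, and carry what remains of $\sum_j P_j$ under $I-\sum_j P_j$.
  These matrices form a convex set, as required.

  Now let $\M = B(\Hil)$ and $\tau = \Tr$.
  By Proposition~\ref{prop:interior} we may assume $\Sigma \ne \C$.
  Since $\overline{f(U)} = f(U^*)$ and $f(I)>0$, the convex cone $\Sigma$ is symmetric about the real axis and contains $(0,\infty)$.
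  It is neither flat nor all of $\C$, so
  \[
    (0,\infty) \subseteq \inter\Sigma \quad\text{and}\quad \Sigma \subseteq \{\Re z \ge 0\}.
  \]
  Let $(c_j)$ be the eigenvalues of $C$.
  Lemma~\ref{lem:dilation}, applied to rank-one partial isometries, gives $c_j\bar c_k \in \Sigma$.
  Hence $|\Tr C|^2 = \sum_{j,k}\Re(c_j\bar c_k) \ge \sum_j|c_j|^2>0$.

  We claim that there is some $\eta>0$ with $\kappa \ge \eta\,\Re\nu$ for every normal pair.
  Otherwise there are normal pairs with
  \[
    0 \le \kappa_n<\epsilon_n := \tfrac1n\Re\nu_n.
  \]
  Choose $B_n$ from Lemma~\ref{lem:inequalities} for this $\epsilon_n$.
  Along a subsequence $\nu_n \to \nu$, and $(B_n)$ is critical with $\Re(\bar\nu d) = |\Tr C|^2\,\Re\nu \ge 0$.
  By Proposition~\ref{prop:rigidity}, along a further subsequence $B_n \to \lambda C^*$ in trace norm.
  Moreover $\lambda=1$, since $\Tr B_n = \Tr C^* \ne 0$.

  Let $e$ be a unit eigenvector of $C$ for an eigenvalue $c \ne 0$, and let $E$ be the projection onto $\C e$.
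  Let $E_n$ be the spectral projection of $B_n$ for the eigenvalue $\bar c$.
  The normal operators $B_n$ all have the same spectrum, in which $\bar c$ is isolated, and $(B_n-\bar c)e \to 0$.
  So $E_ne \to e$.
  For the contraction $X_n := E_nE$ we compute
  \[
    \ell(X_n^*B_n+B_nX_n) = \Tr(CEE_nB_n)+\Tr(CB_nE_nE) = 2|c|^2\|E_ne\|^2,
  \]
  which is real.
  Lemma~\ref{lem:inequalities}(ii) therefore gives
  \[
    2|c|^2\|E_ne\|^2\,\Re\nu_n \le 2\kappa_n+\epsilon_n<\tfrac3n\Re\nu_n.
  \]
  As $\Re\nu_n>0$, this is false for large $n$, and the claim is proved.

  By Lemma~\ref{lem:normal-pairs}, $\eta$ is a star center of $\Wb$, as is $0$.
  Put $w := \eta/2$, which is stable by \eqref{eq:radial}.
  If $z \in \Wb$ is not real, then $\Wb$ contains the triangle with vertices $0,\eta,z$, and the points strictly between $w$ and $z$ are interior to it.
  They are therefore stable.
  If $z \in \Wb$ is real, then $z \ge 0$, and each point of $[w,z)$ equals $t\max\{z,\eta\}$ for some $0<t<1$, so it is stable by \eqref{eq:radial}.
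\end{proof}

\begin{proposition}
  \label{prop:semifinite}
  Under the standing assumptions of this section, there is a stable center.
\end{proposition}

\begin{proof}
  Suppose some critical sequence satisfies Proposition~\ref{prop:rigidity}(ii).
  Since
  \[
    |\ell(U^*(B_n-\lambda C^*)U)| \le \|C\|\,\|B_n-\lambda C^*\|_1
  \]
  for every unitary $U$, we have $\overline{W_\ell(A)} = \lambda\overline{W_\ell(C^*)}$.
  Also $0 \in \We(C^*)$, because the spectral projections of $C \in L^1$ for neighborhoods of $0$ are infinite.
  By Proposition~\ref{prop:interior}, the stable centers of either range are determined by its closure, so Lemma~\ref{lem:exceptional} provides one.

  Otherwise every critical sequence satisfies $\Re(\bar\nu d)<0$.
  Then there is some $\eta>0$ such that every normal pair satisfies
  \[
    \kappa \ge \eta \quad\text{or}\quad \Re(\bar\nu d) \le -\eta.
  \]
  Indeed, pairs violating this for $\eta = 1/n$ would produce a critical sequence with $\Re(\bar\nu d) \ge 0$.
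  Put $s := \eta/(|d|+\eta)$, and let $w$ lie in the open disk $\Delta$ with center $sd$ and radius $s\eta$.
  For a pair of the first kind, $\Re(\bar\nu w) \le |w|<\eta \le \kappa$.
  For a pair of the second kind, $\Re(\bar\nu w)<0 \le \kappa$.
  By Lemma~\ref{lem:normal-pairs}, every point of $\Delta$ is a star center of $\Wb$.
  So for $z \in \Wb$ and $0 \le t<1$, the open disk $(1-t)\Delta+tz$ lies in $\inter\Wb = \Ws$.
  Thus $sd$ is a stable center.
\end{proof}

\section{Star-shapedness and convexity}

All types of factors have now been treated, and it remains to assemble the pieces.

\begin{theorem}
  \label{thm:main}
  Let $\A$ be a unital C*-algebra, let $A \in \A$, and let $\ell$ be a bounded linear functional on $\A$.
  Then $W_\ell(A)$ is star-shaped.
  More precisely, either
  \begin{enumerate}
  \item $W_\ell(A)$ is an interval in a line, possibly a single point; or
  \item there is some $w \in \C$ such that $[w,z) \subseteq \inter W_\ell(A)$ for every $z \in \overline{W_\ell(A)}$.
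  \end{enumerate}
\end{theorem}

\begin{proof}
  Every unitary of $\A$ is an exponential in $\A^{**}$.
  By Kaplansky's density theorem, the connected set $\{f(e^{iH}) \mid H \in \A^{sa}\}$ is therefore dense in $W$.
  So $W$ is connected, and (i) holds if $W$ is flat.

  Suppose $W$ is not flat.
  Since $\Ws \subseteq \inter W$, it suffices to find a stable center.
  Choose countably many unitaries whose values under $f$ are dense in $W$.
  Passing to the unital C*-subalgebra generated by them and $A$ does not change $\Wb$ or enlarge $\Ws$, so we may assume $\A$ is separable.
  The functional $\ell$ is a combination of four states.
  The sum $\pi$ of their GNS representations acts on a separable Hilbert space, and $\ell$ is the composition of $\pi$ with a normal functional on $\M := \pi(\A)''$.
  By Lemma~\ref{lem:transfer}(i) we may replace $\A$ by $\M$.

  Cutting by the minimal central projections writes $\M$ as a direct sum of at most countably many factors and, possibly, an algebra whose center has no minimal projections.
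  For each summand, the range is flat or has a stable center.
  This is Lemma~\ref{lem:diffuse} for the last summand, Propositions~\ref{prop:matrices} and~\ref{prop:II1} for finite factors, and Corollary~\ref{cor:III} for type III.
  For types I$_\infty$ and II$_\infty$ it is Proposition~\ref{prop:semifinite}, after translating so that $0 \in \We(A)$.
  Lemma~\ref{lem:sums} now gives a stable center for $\M$.
\end{proof}

\begin{corollary}
  \label{cor:shape}
  In the setting of Theorem~\ref{thm:main}, the following hold.
  \begin{enumerate}
  \item All sets between $W_\ell(A)$ and its closure are star-shaped about a common point.
  \item $W_\ell(A)$ contains the interior of its closure.
  \item $\overline{W_\ell(A)}$ is a point, a segment, or a closed Jordan domain.
  \end{enumerate}
  In particular, for every trace-class $C$ and every $A \in B(\Hil)$, the sets $W_C(A)$, $\ocnr(A)$ and $\overline{W_C(A)}$ have a common star center and the same interior.
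\end{corollary}

\begin{proof}
  Everything is clear for an interval, so take $w$ from Theorem~\ref{thm:main}(ii).
  It is a common star center.
  Each interior point of $\Wb$ lies on $[w,z)$ for some $z \in \Wb$, which gives (ii).
  The function $r(\nu) := \max\{r \ge 0 \mid w+r\nu \in \Wb\}$ is positive.
  It is upper semicontinuous because $\Wb$ is compact, and lower semicontinuous because $[w,w+r(\nu)\nu) \subseteq \inter W$.
  This gives (iii).
  The last statement follows from \eqref{eq:sandwich}.
\end{proof}

\begin{remark}
  For infinite-dimensional $\Hil$, the proof also identifies when the centers in \eqref{eq:dve} can be used.
  If $\mu \in \We(A)$, then $w = \Tr(C)\mu$ satisfies \eqref{eq:main} if and only if it is an interior point of $\conv W_C(A)$.
  Necessity is obvious.
  For sufficiency, translate so that $\mu=0$; then $\Sigma = \C$ and Proposition~\ref{prop:interior} applies.
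\end{remark}

We turn to the convexity part of the question of Dirr and vom Ende about arbitrary functionals.
Westwick's counterexample shows that some hypothesis is needed.
Under the usual ones, convexity can fail only on the boundary.

\begin{corollary}
  \label{cor:convex}
  If $\ell$ is hermitian or $A$ is selfadjoint, then $\overline{W_\ell(A)}$ is convex and its relative interior is contained in $W_\ell(A)$.
\end{corollary}

\begin{proof}
  By Theorem~\ref{thm:main} and Corollary~\ref{cor:shape}, only the convexity of $\Wb$ needs proof.
  The reductions in the proof of Theorem~\ref{thm:main}, with Lemmas~\ref{lem:diffuse} and~\ref{lem:sums}, allow us to assume that $\ell$ is normal and $\M$ is a factor on a separable Hilbert space.

  If $\M$ is finite, approximate $C$ in $\|\cdot\|_1$ by bounded operators and apply Theorem~\ref{thm:westwick}.
  When it is $A$ that is selfadjoint, use $\tau(CU^*AU) = \tau(AUCU^*)$ to exchange the roles.

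  If $\M$ is infinite and semifinite, take finite projections $E_n$ increasing to $I$.
  Since $e^{iE_nHE_n} \to e^{iH}$ strongly, the increasing sets $\{f(U+I-E_n) \mid U \in \U(E_n\M E_n)\}$ have dense union in $W$.
  The $n$th set is within Hausdorff distance $\|A\|\|C-E_nCE_n\|_1 \to 0$ of the range associated with $E_nCE_n$ and $E_nAE_n$ in the finite factor $E_n\M E_n$.
  So $\Wb$ is a Hausdorff limit of convex sets.

  Let $\M$ be of type III.
  If $A$ is selfadjoint, we may assume by approximation that its spectrum is finite, and by translation that $0 \in \We(A)$.
  Its nonzero spectral projections are infinite, so it commutes with two isometries $S_1,S_2$ having orthogonal ranges.
  For unitaries $U_1,U_2$, the isometry $V := (S_1U_1+S_2U_2)/\sqrt2$ gives
  $\frac12(f(U_1)+f(U_2)) = \ell(V^*AV) \in \Wb$ by Lemma~\ref{lem:dilation}.
  If instead $\ell$ is hermitian, with Jordan decomposition $\ell_+-\ell_-$, we claim that $\Wb$ is the convex set
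  \[
    \ell_+(I)\We(A)-\ell_-(I)\We(A).
  \]
  By \eqref{eq:III}, the compact convex set $\We(A)$ contains the value at $A$ of every state, which gives one inclusion.
  For the other, take $\mu,\mu' \in \We(A)$ and translate so that $\mu'=0$.
  Then \eqref{eq:muX}, with $X$ the support projection of $\ell_+$, gives $\ell_+(I)\mu \in \Wb$.
\end{proof}

The boundary cannot be included in Corollary~\ref{cor:convex}: Zhao \cite{Zha} has a nonconvex $W_C(A)$ in which $A$ is a projection.
We close by showing that both of the difficulties addressed in Section~\ref{sec:displaced} already arise when $C$ has rank two.

\begin{example}
  \label{ex:cusp}
  Let $C = \diag(e^{i\alpha},e^{-i\alpha},0,0,\dots)$ with $0<\alpha<\pi/4$, and first take $A = C^*$.
  If $Y = (u_{jk})$ is the upper left $2\times2$ corner of $U$, then
  \[
    f(U) = |u_{11}|^2+|u_{22}|^2+e^{2i\alpha}|u_{21}|^2+e^{-2i\alpha}|u_{12}|^2.
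  \]
  In particular, $2$ and $e^{2i\alpha}$ belong to $W$.
  Put
  \[
    s := 2-\Re f(U) = \Tr(I_2-Y^*Y)+(1-\cos2\alpha)(|u_{12}|^2+|u_{21}|^2).
  \]
  Both terms on the right are nonnegative, so $|u_{12}|,|u_{21}| = O(s^{1/2})$ and $|u_{11}|,|u_{22}| = 1-O(s)$.
  The off-diagonal entry of the positive matrix $I_2-Y^*Y$ is $O(s)$, whence $|u_{21}|-|u_{12}| = O(s)$.
  Therefore $\Im f(U) = O(s^{3/2})$, and $\Wb$ has a cusp at $2$.
  Thus $\Wb$ is not convex, and all of its star centers are real.
  Unlike in the second part of the proof of Proposition~\ref{prop:semifinite}, there is no disk of star centers.

  Now take $A = C^*+\epsilon K$, where $K$ is positive, compact and injective.
  A Hausdorff limit of convex sets is convex, so $\overline{W_C(A)}$ is still not convex for small $\epsilon>0$.
  Moreover $\Re f(U)>0$ for every $U$, whereas $\Tr(C)\We(A) = \{0\}$.
  Hence the only center supplied by \eqref{eq:dve} lies outside $W_C(A)$, although $W_C(A)$ is star-shaped by Theorem~\ref{thm:main}.
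\end{example}

\end{document}
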